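\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\qed{\hfill\mbox{$\Box$}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\heading}[1]{\par\vspace*{2ex}\noindent{\large\bf #1}\par\nobreak\smallskip}
\begin{document}
\begin{Large}
\centerline{\bf Every large integer is the sum}
\centerline{\bf of seven almost equal cubes}
\end{Large}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}

\vspace*{4ex}

\begin{quote}
{\bf Abstract.} It is known that seven nonnegative cubes suffice to
represent any integer $N>454$. We prove that the seven roots can all be
taken within $O(N^{11/36+\eps})$ of $(N/7)^{1/3}$. We also obtain a power
saving when the cubes are required to be in any other fixed proportions.
\end{quote}

\heading{1 Introduction}

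Waring claimed in 1770 that nine nonnegative cubes are always enough to
represent a positive integer, and Linnik~\cite{Linnik} showed in 1943 that
seven are enough for large integers. Watson~\cite{Watson} gave a shorter
proof, and Ramar\'e~\cite{Ramare} obtained the explicit threshold
$\exp(524)$. The integers that need more than seven cubes are now known to
be exactly
\be
\begin{array}{c}
15,\ 22,\ 23,\ 50,\ 114,\ 167,\ 175,\ 186,\ 212,\\
231,\ 238,\ 239,\ 303,\ 364,\ 420,\ 428,\ 454.
\end{array}
\label{eq:exc}
\ee
Boklan and Elkies~\cite{BE} proved this for multiples of~$4$,
Elkies~\cite{Elkies} for all even numbers, and Siksek~\cite{Siksek} in
general.

These theorems leave open how closely the individual cubes can be
prescribed. Following Wright, one asks for a representation
$N=x_1^3+\cdots+x_s^3$ with
$$
x_j=(N/s)^{1/3}+O(N^{\theta+\eps})\qquad(1\le j\le s)
$$
for some $\theta<1/3$. No $\theta<1/6$ is admissible, whatever the value
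of~$s$ \cite{Wright37}, and Daemen~\cite{Daemen} reached $\theta=1/6$ with
thirteen cubes. For nine cubes Wright~\cite{Wright34} obtained
$\theta=1/3-1/51$. This was later improved to $1/3-1/30$; see \cite{RR}
for the history, and the recent preprint~\cite{Recent} for further work on
the corresponding asymptotic formula. We know of no earlier result with
$\theta<1/3$ for seven cubes.

We show that $\theta=1/3-1/36$ is admissible for $s=7$:

{\bf Theorem 1.} {\em
For each $\eps>0$ there is a constant $A_\eps$ such that every positive
integer $N$ not listed in~(\ref{eq:exc}) can be written as
$x_1^3+\cdots+x_7^3$, with nonnegative integers $x_j$ satisfying
$$
\bigl|x_j-(N/7)^{1/3}\bigr|\le A_\eps N^{11/36+\eps}\qquad(1\le j\le7).
$$
}

Siksek's theorem is used only for bounded~$N$. The constant $A_\eps$ is
ineffective, because we use Siegel's lower bound for class numbers.
A simpler form of the same construction treats all other proportions, with
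an unspecified saving:

{\bf Theorem 2.} {\em
There is an absolute constant $\delta_0>0$ with the following property.
If $\mu_1,\ldots,\mu_7$ are positive reals with sum~$1$, then every
sufficiently large $N$ can be written as $x_1^3+\cdots+x_7^3$, with
positive integers $x_j$ satisfying
$|x_j-(\mu_jN)^{1/3}|\le N^{1/3-\delta_0}$.
}

Like the earlier proofs, ours reduces six of the cubes to a ternary
quadratic form. Watson and Siksek use the sum of three squares, and Boklan
and Elkies use another fixed form that is alone in its genus. For Theorem~1
we use a form whose determinant is a power of~$N$. Its coefficients have two
jobs: they make the three pairs of cubes nearly equal in size, and the
freedom left in choosing them helps us to solve a congruence. The cost is
that we must prove that this particular form, and not merely its genus,
represents a given integer. For that we use the cubic moment bound of Petrow
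and Young~\cite{PY}.

Section~2 contains the identity for six cubes, and Section~3 a criterion
(Proposition~1) for choosing the seventh. Section~4 shows that our ternary
forms, of determinant~$D$, represent the relevant integers beyond
$D^{9+\eps}$. In Section~5 we find the auxiliary primes, and in Section~6 we
deduce both theorems.

\heading{2 An identity for six cubes}

When all the $b_i$ equal~$1$, the next identity is essentially Bombieri's
symmetric version of Watson's identity, as used in~\cite{Ramare}. Inserting
coefficients $b_i$ is in the spirit of \cite{Linnik} and~\cite{BE}.

{\bf Lemma 1.} {\em
Let $\lambda\in\{1,2\}$, and let $m$, $p_i$, $b_i$ $(i=1,2,3)$ be odd
positive integers. Put
\be
P=p_1p_2p_3,\qquad c_i=b_i(P/p_i)^6,\qquad C=\sum_{i=1}^3c_i^3,\qquad
Q(v)=\sum_{i=1}^3b_iv_i^2,
\label{eq:def}
\ee
and set $a_i=\lambda mc_i/2$ and $u_i=\lambda p_i^3v_i/2$. Then
\be
\sum_{i=1}^3\bigl((a_i+u_i)^3+(a_i-u_i)^3\bigr)
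=2\sum_{i=1}^3a_i^3+6\sum_{i=1}^3a_iu_i^2
=\frac{\lambda^3}{4}\bigl(m^3C+3mP^6Q(v)\bigr).
\label{eq:six}
\ee
}

{\em Proof}\/: Expand the cubes and use $c_ip_i^6=b_iP^6$.\qed

{\bf Corollary.} {\em
If each $b_i\equiv1\bmod8$, and $v\in\Z^3$ satisfies $Q(v)\equiv3\bmod8$,
then the six numbers $a_i\pm u_i$ are integers.
}

{\em Proof}\/: The congruence forces all the $v_i$ to be odd.\qed

\heading{3 Strategy}

From now on $X=(N/7)^{1/3}$ and $D=b_1b_2b_3$. We take $\lambda=1$ if $N$ is
even and $\lambda=2$ if $N$ is odd. We want a seventh root $z$ such that
\be
N=z^3+\frac{\lambda^3}{4}\bigl(m^3C+3mP^6K\bigr)
\label{eq:K}
\ee
for an integer $K$ represented by~$Q$. Integrality of $K$ involves a
congruence modulo $mP^6$. As in~\cite{Watson}, a suitable choice of $m$
reduces this to a condition on $z$ modulo $mP^2$.

{\bf Proposition 1.} {\em
Let $p_1,p_2,p_3$ be distinct primes greater than~$3$. Let $m$ be a product
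of distinct primes congruent to $5\bmod6$, none dividing~$P$. Let each $b_i$
be either $1$ or a prime congruent to $1\bmod8$ that does not divide~$mP$.
Assume that
\be
(\lambda mc_i)^3\equiv4N\bmod p_i^6\qquad(i=1,2,3).
\label{eq:cong}
\ee
Then every closed interval of length $480mP^2$ contains an integer $z$ for
which (\ref{eq:K}) holds with an integer $K\equiv3\bmod8$ coprime to~$D$.
}

{\em Proof}\/: Put $S=\lambda^3(m^3C+9mP^6)/4$. Each $c_i$ is $1\bmod8$, so
$m^3C+9mP^6\equiv4\bmod8$. Thus $S$ is $\lambda^3$ times an odd integer, and
$N-S$ is odd by the choice of~$\lambda$. Equation~(\ref{eq:K}) holds with an
integer $K\equiv3\bmod8$ precisely when
$$
z^3\equiv N-S\bmod 6\lambda^3mP^6.
$$
We solve this modulo each of the coprime factors $2\lambda^3$, $3m$
and~$P^6$. Every odd residue is a cube mod~$16$, and every residue is a cube
mod~$3m$. Since $p_i^6$ divides $c_j$ for $j\ne i$, condition
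(\ref{eq:cong}) gives $P^6\mid N-S$, so modulo $P^6$ any multiple $z$
of~$P^2$ will do. Hence a whole residue class $z\bmod6\lambda^3mP^2$ consists
of solutions.

The interval contains ten consecutive members of this class. If $b_i$ is
prime, they are distinct mod~$b_i$. Moreover $b_i\mid K$ implies
$4z^3\equiv4N-\lambda^3m^3C\bmod b_i$, which holds for at most three of them.
So at least one of the ten gives $K$ coprime to~$D$.\qed

To place all seven roots within $O(\eta X)$ of $X$, where $\eta$ is small, we
shall arrange three things. First, each $a_i$ will be $X+O(\eta X)$. This
requires the three ratios $b_i/p_i^6$ to be nearly equal, and confines $m$ to
a short interval in addition to the residue class~(\ref{eq:cong}). Second,
$z$ will lie in a prescribed interval of length $\eta^2X$, which makes the
$u_i$ small. For this we need
\be
\eta^2X\ge480mP^2.
\label{eq:window}
\ee
Third, the resulting $K$, of order $\eta^2X^3/(mP^6)$, must be large enough
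to be represented by~$Q$. We start with this last requirement.

\heading{4 The ternary form}

{\bf Proposition 2.} {\em
For each $\eps>0$ there is a constant $C_\eps$ with the following property.
Let $b_1,b_2,b_3$ be distinct primes congruent to $1\bmod8$, with
product~$D$. Then $b_1v_1^2+b_2v_2^2+b_3v_3^2$ represents every integer
$K>C_\eps D^{9+\eps}$ that is coprime to $D$ and congruent to $3\bmod8$.
}

The method is the one used for the reduction of CM elliptic curves by
Michel~\cite{Michel} and by Liu, Masri and Young~\cite{LMY}, with the
sharpening indicated in \cite[\S1.2]{PY}. Our level is composite, and its odd
prime factors ramify in the quadratic field, so we give the details. For the
standard facts on quaternion orders see~\cite{Voight}.

We quote two results on normalized newforms $f=\sum a_f(n)e^{2\pi in\tau}$ of
weight~$2$ and trivial character. All $L$-functions have their centre
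at~$1/2$.

{\em The cubic moment}\/ (\cite[Theorem~1.1]{PY}, extending~\cite{CI}).
Let $\chi$ be a real primitive character of conductor $q\ge1$, and let $r$ be
squarefree and coprime to~$q$. Then
\be
\sum_fL(1/2,f\otimes\chi)^3\ll_\eps(qr)^{1+\eps},
\label{eq:cubic}
\ee
where $f$ runs over the newforms of all levels $rq'$ with $q'$ a squarefree
divisor of~$q$. The central values here are known to be nonnegative.

{\em Gross's formula}\/ (in the form of \cite[Theorem~1.2]{CST}).
Let $f$ have squarefree level~$M$. Let $E$ be an imaginary quadratic field of
discriminant $-\Delta<-4$ and character~$\chi$. Suppose that $B\supset E$ is
a quaternion algebra ramified exactly at $\infty$, at the primes $p\mid M$
inert in~$E$, and at the primes $p\mid(M,\Delta)$ with $a_f(p)=1$. Let
$R_M\supset{\cal O}_E$ be an order of reduced discriminant~$M$, and let
$\phi\ne0$ be the function on
$B^\times\backslash\widehat B^\times/\widehat R_M^\times$ with the Hecke
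eigenvalues of~$f$. Put
$\Lambda(\phi)=\sum_{t\in{\rm Pic}\,{\cal O}_E}\phi(t)$. Then
\be
L(1/2,f)\,L(1/2,f\otimes\chi)
=\frac{8\pi^2(f,f)}{2^\nu\sqrt\Delta}\cdot
\frac{|\Lambda(\phi)|^2}{\sum_g|\phi(g)|^2/w_g}.
\label{eq:gross}
\ee
Here $\nu$ is the number of primes dividing $(M,\Delta)$, and $(f,f)$ is the
integral of $|f|^2\,dx\,dy$ over a fundamental domain for $\Gamma_0(M)$. The
sum is over the double cosets~$g$, and $w_g\le12$ is half the number of units
in the order attached to~$g$.

{\em Proof of Proposition 2}\/: Let $B$ be the quaternion algebra with basis
$1,i_1,i_2,i_3$, where $i_j^2=-D/b_j$ and $i_1i_2=-i_2i_1=b_3i_3$. Let
$$
R=\Z+\Z i_1+\Z i_2+\Z\,\frac{1+i_1+i_2+i_3}2.
$$
The $b_j$ are squares in $\Z_2$, so $R\otimes\Z_2$ is the $2$-adic Hurwitz
order. At odd primes $R$ is spanned by $1,i_1,i_2,i_3$. Hence $B$ is ramified
at $2$ and~$\infty$, and $R$ is an order of reduced discriminant~$2D$. As
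$2D$ is squarefree, $R$ is an Eichler order. Its elements of trace zero are
the $\sum y_ji_j$ with $y_j\in\Z$. If such an element has norm $DK$, then
$b_j\mid y_j$, and $v_j=y_j/b_j$ gives $Q(v)=K$. It is therefore enough to
find an element of $R$ with trace~$0$ and norm~$DK$.

Write $K=K_0n^2$ with $K_0$ squarefree, and set $\Delta=DK_0$ and
$E=\Q(\sqrt{-\Delta})$. Then $-\Delta\equiv5\bmod8$ is the discriminant
of~$E$, the prime $2$ is inert, and the $b_j$ are ramified. By Eichler's local
embedding criterion we may embed $E$ in $B$ so that ${\cal O}_E$ lies in an
order $R'$ locally conjugate to~$R$. Let
${\cal X}=B^\times\backslash\widehat B^\times/\widehat{R'}{}^\times$.
Each class $g\in{\cal X}$ determines the order
$B\cap g\widehat{R'}g^{-1}$ up to conjugacy, and some class $g_0$ gives~$R$.

We use the invariant probability measure on
$B^\times\backslash\widehat B^\times$. It gives the class $g$ a measure
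proportional to $1/w_g$, and $\sum_g1/w_g\ll D$ by Eichler's mass formula.
Let $e$ be the function on $\cal X$ that is supported at $g_0$ and has
mean~$1$. Then $e=1+e_0$, where $e_0$ has mean zero and $\|e_0\|^2\ll D$.

Since $(n,2D)=1$ we have the Hecke operator $(T_n\phi)(g)=\sum_h\phi(gh)$.
The sum runs over the $\sigma(n)$ cosets $h\widehat{R'}{}^\times$ with
$h\in\widehat{R'}$ of reduced norm in $n\widehat\Z^\times$. For such $h$ and
for $t\in\widehat E^\times$,
$$
(th)^{-1}\,n\sqrt{-\Delta}\;(th)=(nh^{-1})\sqrt{-\Delta}\;h\in\widehat{R'}.
$$
So the order attached to $th$ contains $n\sqrt{-\Delta}$, which has trace~$0$
and norm~$DK$. Thus it suffices to prove that
\be
\Lambda(T_ne)=\sigma(n)\,\#{\rm Pic}\,{\cal O}_E+\Lambda(T_ne_0)
\label{eq:count}
\ee
is positive.

By the Eichler--Jacquet--Langlands correspondence, the functions of mean zero
on $\cal X$ form an orthogonal sum of spaces~$V_f$. Here $f$ runs over the
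newforms whose level $M$ divides $2D$ and is divisible by the discriminant
of~$B$. There are $O(D)$ such forms, and $T_n$ acts on $V_f$ by
$a_f(n)\ll n^{1/2+\eps}$. We claim that the norm of the functional $\Lambda$
on $V_f$ satisfies
\be
\|\Lambda|_{V_f}\|^2\ll\Delta^{1/2+\eps}L(1/2,f)\,L(1/2,f\otimes\chi).
\label{eq:period}
\ee

To prove this, choose an Eichler order $R_M\supset R'$ of reduced
discriminant~$M$, and let $\phi\in V_f$ be a unit vector invariant under
$\widehat R_M^\times$. For $p\mid D$ let $\varpi_p$ be a uniformizer
of~$E_p$. Right translation by $\varpi_p$ does not change the value
of~$\Lambda$, because it permutes ${\rm Pic}\,{\cal O}_E$.

If $p\mid 2D/M$, then $R'_p$ is the intersection of the two maximal orders
containing ${\cal O}_{E,p}$, and $\varpi_p$ interchanges them. So $V_f$ has a
basis consisting of the translates of $\phi$ by products of distinct
$\varpi_p$ with $p\mid2D/M$. The Gram matrix of this basis is the tensor
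product of the matrices
$$
\begin{pmatrix}1&\rho_p\\ \rho_p&1\end{pmatrix},
\qquad \rho_p=\frac{a_f(p)}{p+1}.
$$
We have $|\rho_p|\le2\sqrt p/(p+1)<1/2$ because $p\ge17$. Since $\Lambda$
takes the same value on all the basis vectors,
$$
\|\Lambda|_{V_f}\|^2=|\Lambda(\phi)|^2\prod_{p\mid2D/M}\frac2{1+\rho_p}
\le64\,|\Lambda(\phi)|^2.
$$
If instead $p\mid(M,D)$, then $\varpi_p$ acts on $\phi$ by $a_f(p)$ when $B$
is ramified at~$p$, and by the Atkin--Lehner sign $-a_f(p)$ otherwise. So
either $\Lambda(\phi)=0$, or $B$ has exactly the ramification required
in~(\ref{eq:gross}). In the second case we use
$\sum_g|\phi(g)|^2/w_g\ll M$, which follows from the mass formula
for~$R_M$, and the bound $(f,f)\gg M^{1-\eps}$ of Hoffstein and
Lockhart~\cite{HL}. This proves~(\ref{eq:period}).

Now sum (\ref{eq:period}) over~$f$. We apply H\"older's inequality with three
equal exponents, and then (\ref{eq:cubic}), once with $(q,r)=(1,M)$ for each
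of the at most eight levels~$M$ and once with $(q,r)=(\Delta,2)$. This gives
$$
\sum_f\|\Lambda|_{V_f}\|^2
\ll\Delta^{1/2+\eps}\,D^{1/3}D^{1/3}\Delta^{1/3}
=D^{2/3}\Delta^{5/6+\eps}.
$$
By Cauchy--Schwarz,
$\Lambda(T_ne_0)\ll n^{1/2+\eps}D^{5/6}\Delta^{5/12+\eps}$.
By Siegel's theorem the first term on the right of (\ref{eq:count}) is
$\gg n\Delta^{1/2-\eps}$. The ratio of the second term to the first is thus
$$
\ll(DK)^{2\eps}D^{5/6}\Delta^{-1/12}n^{-1/2}
\le(DK)^{2\eps}(D^9/K)^{1/12}.
$$
As $\eps$ is arbitrary, the Proposition follows.\qed

\heading{5 Choices and analysis}

Fix $\delta$ with $0<\delta<1/2$. In this section implied constants may
depend on~$\delta$, and $N$ is large in terms of~$\delta$. Define $T$, $H$
and $\eta$ by
\be
X=T^{60},\qquad H=T^\delta,\qquad\eta=HT^{-5}.
\label{eq:par}
\ee
We shall take $p_i\asymp T$ and $b_i\asymp T^4$, so that $c_i\asymp T^{16}$
and $m\asymp T^{44}$. The integer $m$ will be a product
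$\ell_1\ell_2\ell_3$ of primes whose orders of magnitude are
$$
L_1=T^{23}/H,\qquad L_2=T^{21},\qquad L_3=H.
$$
Let ${\cal L}_1,{\cal L}_2,{\cal L}_3$ be the sets of primes congruent to
$2\bmod3$ in the intervals $[2^{-16}L_1,4L_1]$, $(L_2,2L_2]$ and
$(L_3,2L_3]$ respectively, and put
$$
A_j(\chi,t)=\sum_{\ell\in{\cal L}_j}\chi(\ell)\ell^{it}.
$$

{\bf Lemma 2.} {\em
There are distinct primes $p_1,p_2,p_3\in(T,2T]$, congruent to $2\bmod3$ and
not dividing~$N$, with the following properties.

{\rm(a)} Every nonprincipal character $\chi\bmod P^6$ satisfies
$|A_3(\chi,t)|\le H(\log T)^{-4}$ for $|t|\le T^6$.

{\rm(b)} There is a set $\cal F$ of at least $T^2$ triples
$\bb=(b_1,b_2,b_3)$, each consisting of distinct primes congruent to
$1\bmod8$ in $(T^4,2T^4]$, for which $|\log(c_i/c_j)|\le\eta$ for all $i,j$.
}

{\em Proof}\/: Call a primitive character of conductor at most $(2T)^{18}$
{\em bad}\/ if it violates the inequality in~(a) for some $|t|\le T^6$. The
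hybrid large sieve (\cite{Gallagher}; see also \cite[Chapter~7]{Mont}) states
that for $G,U,Z\ge2$,
$$
\sum_{q\le G}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\ \max_{|t|\le U}
\Bigl|\sum_{n\le Z}\alpha_n\chi(n)n^{it}\Bigr|^2
\ll(G^2U+Z)(\log Z)\sum_{n\le Z}|\alpha_n|^2.
$$
Apply it to $A_3(\chi,t)^k$ with $k=\lceil42/\delta\rceil$. Here
$Z=(2H)^k$, $|\alpha_n|\le k!$ and $G^2U\ll T^{42}\le H^k$, so the right side
is $O(H^{2k}\log T)$. Hence there are $O((\log T)^{8k+1})$ bad characters.

Let $\cal P$ be the set of primes congruent to $2\bmod3$ in $(T,2T]$ that
divide neither $N$ nor the conductor of a bad character. Each of these
integers has $O(1)$ prime factors above~$T$, so $\#{\cal P}\gg T/\log T$.
Any three distinct primes in $\cal P$ satisfy~(a), because a nonprincipal
character mod~$P^6$ has conductor divisible by one of them, and the primes in
${\cal L}_3$ do not divide~$P$.

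Let $\cal B$ be the set of primes congruent to $1\bmod8$ in $(T^4,2T^4]$. The
numbers $\log(b/p^6)$, for $(p,b)\in{\cal P}\times{\cal B}$, lie in an
interval of length $7\log2$. Divide it into $O(1/\eta)$ pieces of length at
most~$\eta$. The average number of pairs in a piece is $\gg H/(\log T)^2$,
which tends to infinity. By convexity there are
$\gg(\#{\cal P}\,\#{\cal B})^3\eta^2$ ordered triples of distinct pairs lying
in a common piece.

Two distinct pairs in one piece differ in both coordinates, since changing
only one coordinate moves $\log(b/p^6)$ by at least $1/(2T^4)>\eta$. So some
triple $(p_1,p_2,p_3)$ of distinct primes occurs with
$$
\gg(\#{\cal B})^3\eta^2\gg T^2H^2/(\log T)^3
$$
triples $\bb$ of distinct primes. As $c_i=P^6\,b_i/p_i^6$, this
proves~(b).\qed

Fix these $p_i$ and~$\cal F$. We do not know how to find $m$ for each
$\bb\in\cal F$, so we average over~$\bb$. The use of one short prime factor
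together with two mean value estimates is a familiar device; compare
\cite{MR} and~\cite{KMT}.

{\bf Lemma 3.} {\em
There are $\bb\in\cal F$ and $m=\ell_1\ell_2\ell_3$, with
$\ell_j\in{\cal L}_j$, such that (\ref{eq:cong}) holds and
$|\log(a_i/X)|\le2\eta$ for $i=1,2,3$.
}

{\em Proof}\/: Write $F=\#{\cal F}$ and $q=P^6$, so that
$q\asymp T^{18}=\eta L_1$. Since $p_i\equiv2\bmod3$ and $p_i\nmid2N$, there
is a unit $\kappa_i$ with $\kappa_i^3\equiv4N\bmod p_i^6$. For
$\bb\in\cal F$ define a unit $r_\bb\bmod q$ and a real number $m_\bb$ by
$$
\lambda r_\bb c_i\equiv\kappa_i\bmod p_i^6\quad(i=1,2,3),
\qquad m_\bb=\frac{2X}{\lambda c_1}.
$$
Then $2^{-13}T^{44}\le m_\bb\le2T^{44}$. The residue $r_\bb$ determines each
$b_i\bmod p_i^6$, and so determines~$\bb$. By Lemma~2(b), it is enough to
find $m\equiv r_\bb\bmod q$ with $|\log(m/m_\bb)|\le\eta$.

Fix a smooth function $\psi\ge0$, supported on $[-1,1]$ and equal to $1$ on
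$[-1/2,1/2]$. Write $\psi(x)=\int\widehat\psi(s)e^{isx}ds$, so that
$\widehat\psi(s)\ll(1+|s|)^{-3}$. Let $\Sigma_0$ be the sum of
$$
\psi\bigl(\eta^{-1}\log(\ell_1\ell_2\ell_3/m_\bb)\bigr)
$$
over all $\bb\in\cal F$ and $\ell_j\in{\cal L}_j$. Let $\Sigma$ be the same
sum restricted to $\ell_1\ell_2\ell_3\equiv r_\bb\bmod q$. We must show that
$\Sigma>0$. All the $\ell_j$ are coprime to~$q$, so orthogonality gives
\be
\varphi(q)\Sigma=\Sigma_0+\eta\sum_{\chi\ne\chi_0}
\int_{-\infty}^\infty\widehat\psi(\eta t)\,(A_0A_1A_2A_3)(\chi,t)\,dt,
\label{eq:sigma}
\ee
where $A_0(\chi,t)=\sum_{\bb\in\cal F}\overline\chi(r_\bb)\,m_\bb^{-it}$.

For large $x$ and $x^{3/5}\le y\le x/\log x$, the interval $[x-y,x]$ contains
$\gg y/\log x$ primes congruent to $2\bmod3$ (see for instance
\cite[Theorem~3]{BHP}). Since $\eta L_1\ge L_1^{18/23}$ and
$m_\bb/(\ell_2\ell_3)\in[2^{-15}L_1,2L_1]$, we may apply this to the sum
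over~$\ell_1$. We obtain
\be
\Sigma_0\gg\eta FL_1L_2L_3(\log T)^{-3}.
\label{eq:main}
\ee

For the other terms we use a standard consequence of orthogonality and the
Fej\'er kernel: for finitely many units $r_j\bmod q$ and reals $y_j$,
\be
\sum_{\chi\bmod q}\int_{-U}^U\Bigl|\sum_j\chi(r_j)e^{ity_j}\Bigr|^2dt
\ll qU\cdot\#\{(j,j'):r_j\equiv r_{j'},\ |y_j-y_{j'}|\le1/U\}.
\label{eq:mean}
\ee
Take $U=u/\eta$ with $u\ge1$, so that $qU\ll uL_1$ and $1/U\le\eta$. For
$A_1$ we must count pairs $\ell\equiv\ell'\bmod q$ with
$\ell-\ell'\ll\eta L_1\ll q$. There are $O(L_1)$ of them, so
\be
\sum_\chi\int_{-U}^U|A_1|^2\,dt\ll uL_1^2.
\label{eq:A1}
\ee
For $A_0A_2$ we must count the $\bb,\bb'\in\cal F$ and
$\ell,\ell'\in{\cal L}_2$ with
$$
\ell r_{\bb'}\equiv\ell'r_\bb\bmod q,\qquad
|\log(\ell/\ell')-\log(m_\bb/m_{\bb'})|\le\eta.
$$
If $\ell=\ell'$ then $\bb=\bb'$, which gives at most $FL_2$ solutions. Now
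fix $\bb,\bb'$, and let $(\ell,\ell')$ and $(k,k')$ be different solutions
with $\ell\ne\ell'$ and $k\ne k'$. The fractions $\ell/\ell'$ and $k/k'$ are
reduced, so $\ell k'-k\ell'$ is a nonzero multiple of~$q$. The fractions
therefore differ by at least $q/(4L_2^2)$. They all lie in an interval of
length $O(\eta)$, so their number is $\ll1+\eta L_2^2/q\ll L_2^2/L_1$. Thus
\be
\sum_\chi\int_{-U}^U|A_0A_2|^2\,dt
\ll uL_1\bigl(FL_2+F^2L_2^2/L_1\bigr)\ll uF^2L_2^2,
\label{eq:A2}
\ee
where the last step uses $FL_2\ge T^{23}\ge L_1$.

By (\ref{eq:A1}), (\ref{eq:A2}) and Cauchy--Schwarz,
$$
\sum_\chi\int_{|t|\le u/\eta}|A_0A_1A_2|\,dt\ll uFL_1L_2.
$$
Insert this in (\ref{eq:sigma}), splitting the integral dyadically and using
the decay of~$\widehat\psi$. By Lemma~2(a), the range $|t|\le T^6$
contributes $O(\eta FL_1L_2L_3(\log T)^{-4})$. In the range $|t|>T^6$ we have
$|\eta t|>T$, and the trivial bound on $A_3$ gives a contribution
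$O(\eta FL_1L_2L_3T^{-2})$. Both are of smaller order than~(\ref{eq:main}),
so $\Sigma>0$.\qed

\heading{6 Conclusion}

{\em Proof of Theorem 1}\/: Take $\delta=\min(\eps,1/4)$. By~\cite{Siksek} we
may assume that $N$ is large, since the remaining $N$ are covered by
increasing~$A_\eps$. Take $p_i$, $b_i$ and $m$ from Lemmas 2 and~3. For all
$i$ and $j$ we have
$$
3<\ell_3<p_i<b_j<\ell_2<\ell_1,
$$
so the hypotheses of Proposition~1 hold. Define the real number $Z$ by
$Z^3=N-2\sum a_i^3$. Since $N=7X^3$ and $a_i=X+O(\eta X)$, we have
$Z=X+O(\eta X)$.

Now $\eta^2X=T^{50}H^2$ while $mP^2\asymp T^{50}$, so (\ref{eq:window})
holds. Proposition~1 therefore gives an integer $z$ with
$$
Z-2\eta^2X\le z\le Z-\eta^2X
$$
for which (\ref{eq:K}) holds with $K\equiv3\bmod8$ coprime to~$D$. Here
$\frac34\lambda^3mP^6K=Z^3-z^3\asymp\eta^2X^3$. Since $mP^6\asymp T^{62}$ and
$D\asymp T^{12}$,
$$
K\asymp T^{108}H^2\asymp D^{9+\delta/6}.
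$$
By Proposition~2 we can write $K=Q(v)$ with $v\in\Z^3$. Lemma~1 and its
Corollary then express $N$ as the sum of the cubes of the seven integers $z$
and $a_i\pm u_i$. Finally, $6\sum a_iu_i^2=Z^3-z^3\ll\eta^2X^3$ gives
$u_i\ll\eta X$. So each of the seven integers is $X+O(\eta X)$, and in
particular is positive. As
$\eta X=X^{11/12+\delta/60}\le N^{11/36+\eps}$, we are done.\qed

For Theorem~2 we replace Sections 4 and~5 by two classical results. First,
there is an absolute constant $L$ such that for $q\ge2$ and $x\ge q^L$, every
reduced class mod~$q$ contains a prime in $[x,x+x/q]$ (Fogels~\cite{Fogels};
see also~\cite{Gallagher}). Second, there is an absolute $\kappa>0$ such that
for large $K\equiv3\bmod8$, every real point of the sphere
$v_1^2+v_2^2+v_3^2=K$ lies within $K^{1/2-\kappa}$ of an integer point of
that sphere \cite{GF,DSP}.

{\em Proof of Theorem 2}\/: Implied constants may now depend on
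the~$\mu_j$. Put $\xi_j=(\mu_jN)^{1/3}$, and write
$\xi_{2i-1}=\alpha_i+\beta_i$ and $\xi_{2i}=\alpha_i-\beta_i$ for $i=1,2,3$.
Then
$$
N=\xi_7^3+2\sum\alpha_i^3+6\sum\alpha_i\beta_i^2.
$$
Take $b_i=1$, $T=X^\gamma$ and $\eta=T^{-1/3}$, where $\gamma>0$ is a small
absolute constant. By the result on short intervals quoted in Lemma~3, there
are distinct primes $p_i\equiv2\bmod3$, not dividing~$N$, with
$p_i=T(X/\alpha_i)^{1/6}(1+O(\eta))$. Apply Fogels's theorem with $q=6P^6$
and $x=2\alpha_1/(\lambda c_1)\asymp XT^{-12}$. For small $\gamma$ it gives a
prime $m\equiv5\bmod6$ that satisfies (\ref{eq:cong}) and makes
$a_i=\alpha_i+O(\eta X)$ for each~$i$.

Define $Z$ by $Z^3=N-2\sum a_i^3-6\sum a_i\beta_i^2$, so that
$Z=\xi_7+O(\eta X)$. Since $mP^2\asymp XT^{-6}$, Proposition~1 provides
$z\in[Z-2\eta X,Z-\eta X]$ and $K\equiv3\bmod8$ satisfying~(\ref{eq:K}). Here
$K\gg\eta X^2T^{-6}\ge X$. The substitution $u_i=\lambda p_i^3v_i/2$
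multiplies distances by a factor of order $T^3$, and takes the sphere
$Q(v)=K$ to the ellipsoid
$$
6\sum a_iu_i^2=6\sum a_i\beta_i^2+Z^3-z^3.
$$
This ellipsoid has diameter $O(X)$. Because $0<Z^3-z^3\ll\eta X^3$, it has a
real point within $O(\eta^{1/2}X)$ of $(\beta_1,\beta_2,\beta_3)$. So some
integer solution of $Q(v)=K$ gives
$u_i=\beta_i+O(X^{1-\gamma/6}+X^{1-\kappa})$. The seven integers
$a_i\pm u_i$ and $z$ prove the theorem for any positive
$\delta_0<\min(\gamma/18,\kappa/3)$.\qed

{\em Remark}\/: One expects Theorem~1 to hold with Wright's exponent $1/6$ in
place of $11/36$, and we have not been able to prove this. With the
choices~(\ref{eq:par}), four steps of the proof have only a power of $H$ to
spare: the pigeonhole argument in Lemma~2, the inequality $FL_2\ge L_1$ in
Lemma~3, condition~(\ref{eq:window}), and the bound $K>D^{9+\eps}$ of
Proposition~2.

\end{document}
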